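\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\txi}{\tilde\xi}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\fact}{fact}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Res}{Res}

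\begin{document}

\title[Lyashko--Looijenga vector fields and block factorizations]
{Lyashko--Looijenga vector fields and arbitrary block factorizations of a Coxeter element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c$ be a Coxeter element of an irreducible well-generated complex reflection group. Ripoll counted the block factorizations of $c$ in which one factor has length two and a prescribed conjugacy class, the other factors being reflections. Douvropoulos allowed that one factor to have any length. We give a uniform formula for the number of block factorizations in which the class of \emph{every} factor is prescribed. The proof realizes factorizations as the zeros of a polynomial vector field, lifted through the Lyashko--Looijenga map, and applies the Euler--Jacobi theorem. We also derive Bessis's description of the fibers of this map from the Riemann--Roch theorem. As a result our formula, and Chapoton's formula for multichains of noncrossing partitions, are proved without the classification, once it is granted that $c$ exists and has reflection length equal to the rank.
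\end{abstract}

\maketitle

\section*{Introduction}

Let $W\subseteq \mathrm{GL}(V)$ be an irreducible well-generated complex reflection group of rank $n$, with invariant degrees $d_1\le\dots\le d_n=h$. Write $\ell$ for the length function with respect to all reflections, and $u\preccurlyeq w$ when $\ell(u)+\ell(u^{-1}w)=\ell(w)$. A Coxeter element $c$ has length $n$, and the elements $w\preccurlyeq c$ form the noncrossing partition lattice $\NC(W)$. This paper is about counting the following objects.

\begin{defi}
For $k\ge1$, let
\[
\Fact_k(c)=\{(w_1,\dots,w_k)\in W^k \mid w_1\cdots w_k=c,\ \ \ell(w_1)+\dots+\ell(w_k)=n\}.
\]
We allow trivial factors. The tuples that have none are the \emph{block factorizations} of $c$.
\end{defi}

Taking partial products identifies $\Fact_{p+1}(c)$ with the set of multichains $u_1\preccurlyeq\dots\preccurlyeq u_p$ in $\NC(W)$. \emph{Chapoton's formula} \cite{Cha04,Bes15} says that there are $\prod_i (ph+d_i)/d_i$ of them.

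A finer problem is to prescribe the conjugacy class of each factor. Let $\CL$ be the set of \emph{flats}, the intersections of reflecting hyperplanes (including $V$). The class of an element $w$ of $\NC(W)$ is determined by the orbit of its fixed space $V^w\in\CL$; see \cite[Sec.~2]{Rip12}. We call \emph{type} of codimension $r$ any $W$-stable set of flats of codimension $r$, for instance a single orbit. For types $\Lambda_1,\dots,\Lambda_k$ whose codimensions add up to $n$, put
\[
N(\Lambda_1,\dots,\Lambda_k)=\big|\{(w_1,\dots,w_k)\in\Fact_k(c)\mid V^{w_i}\in\Lambda_i\text{ for all }i\}\big| .
\]

For symmetric groups these \emph{decomposition numbers} are given by the formula of Goulden and Jackson \cite{GJ92}. Krattenthaler and M\"uller \cite{KM10} treat the real groups one type at a time, with computer calculations in the exceptional cases. The first uniform result of this kind is due to Ripoll \cite{Rip12}. He used Bessis's Lyashko--Looijenga map $\LL$ to handle one factor of length $2$ accompanied by reflections. Douvropoulos \cite{Dou18} extended this to one factor of any length, and put forward the problem of a uniform Goulden--Jackson formula. We solve that problem.

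For a flat $Z$, let $W_Z$ be its pointwise stabilizer and $N_W(Z)$ its setwise stabilizer. Write $W_Z=W_1\times\dots\times W_s$, where $W_j$ is irreducible with Coxeter number $h_j$. For a flat $X\supseteq Z$ and a type $\Lambda$, define
\begin{equation}\label{eq:def}
h_Z(X)=\prod_{j=1}^s h_j^{\,\operatorname{rk}(W_X\cap W_j)},
\qquad
\phi_\Lambda(Z)=\sum_{X\in\Lambda,\ X\supseteq Z}\frac{|W_X|}{h_Z(X)} .
\end{equation}

\begin{theo*}[see Thms.~\ref{thm:main} and \ref{thm:chains}]
Let $W$ be an irreducible well-generated complex reflection group of rank $n$.
\begin{enumerate}[(a)]
\item For all types $\Lambda_1,\dots,\Lambda_k$ whose codimensions add up to $n$,
\[
N(\Lambda_1,\dots,\Lambda_k)=\frac1{|W|}\sum_{Z\in\CL}(-h)^{\dim Z}\,h_Z(Z)\prod_{i=1}^k\phi_{\Lambda_i}(Z).
\]
\item Chapoton's formula holds. More precisely, for $p\ge1$ and $X\in\CL$, the number of multichains $u_1\preccurlyeq\dots\preccurlyeq u_p$ in $\NC(W)$ with $V^{u_1}\in W\cdot X$ is
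\[
\frac{\chi(\CA^X,ph+1)}{[N_W(X):W_X]},
\]
where $\chi(\CA^X,t)$ is the characteristic polynomial of the restriction of the reflection arrangement to $X$.
\end{enumerate}
\end{theo*}

To our knowledge (a) is new, even for real groups. It contains the formulas of Ripoll and Douvropoulos (Sec.~\ref{sec:prim}). The interest of (b) lies in its proof. For real groups, case-free arguments are available for maximal chains \cite{Mic16,Dou23,CD22}, and Douvropoulos and Josuat-Verg\`es \cite{DJV23} gave one for all of (b); see also \cite{GLTW24}. For non-real groups, the published proofs that we know go through the classification. So does Bessis's correspondence between factorizations and fibers of $\LL$, on which \cite{Rip12,Dou18} depend.

Our proof has three steps:
\begin{enumerate}
\item we prove Bessis's correspondence by solving a Riemann--Hilbert problem on $\BP^1$;
\item we lift the vector fields $\sum_a g(u_a)\,\partial/\partial u_a$ through $\LL$, and show that the zeros of the lift are simple and are indexed by $\Fact_k(c)$;
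\item we obtain (b) from B\'ezout's theorem, and (a) by evaluating one global residue in two ways.
\end{enumerate}

\begin{remark}
Well-generation is used only through the fact that the discriminant is monic of degree $n$ in $f_n$. We show that this is equivalent to the existence of a Coxeter element of length $n$ (Prop.~\ref{prop:converse}), which is needed just to state the results. That every well-generated group has this property is known by inspection of the classification, and we do not give a case-free proof of it. Nothing else below depends on the classification.

The very recent preprint \cite{Chat26} also concerns noncrossing enumeration in well-generated groups. Its full text was not available to us, so we claim no priority for the existence of case-free proofs of (b) or of step (1).
\end{remark}

\medskip
\textbf{Outline.} Section~\ref{sec:bg} fixes notation and proves two lemmas on flats. Sections~\ref{sec:LL}, \ref{sec:vf} and \ref{sec:count} carry out the three steps in order. Section~\ref{sec:data} works out the formula for two exceptional groups.

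\section{Reflection groups, flats and Coxeter numbers}\label{sec:bg}

\subsection{Complex reflection groups}\label{sec:crg}

Standard facts are taken from \cite{LT09} and \cite[Ch.~6]{OT92}. Fix an invariant Hermitian product on $V$. Let $\CA$ be the set of reflecting hyperplanes. For $H\in\CA$, let $\alpha_H$ be a linear equation of $H$ and $e_H=|W_H|$.

Basic invariants $f_1,\dots,f_n$, of degrees $d_i\ge 2$, give the quotient map $f:V\to M=\BC^n$. We grade $\BC[M]$ by $\deg f_i=d_i$. We have $\prod_i d_i=|W|$ and
\begin{equation}\label{eq:solomon}
\sum_{w\in W}t^{\dim V^w}=\prod_{i=1}^n(t+d_i-1).
\end{equation}
The discriminant $\Delta=\prod_H\alpha_H^{e_H}$ is a squarefree element of $\BC[M]$. Outside the hypersurface $\CH=\{\Delta=0\}$, the map $f$ is an unramified Galois covering. Our standing hypothesis is:
\begin{equation}\tag{D}\label{D}
\Delta \text{ is monic of degree $n$ in } f_n .
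\end{equation}
By \cite[Thm.~2.4]{Bes15}, it holds for well-generated groups after a suitable choice of the $f_i$. It implies $\sum_He_H=nh$.

Put $\eps=(0,\dots,0,1)\in M$ and $\zeta=e^{2i\pi/h}$, and choose $v_0\in f^{-1}(\eps)$. By \eqref{D}, $v_0$ lies on no reflecting hyperplane. Since $f(\zeta v_0)=f(v_0)$, there is a unique $c\in W$ with $cv_0=\zeta v_0$. Thus $c$ is $\zeta$-regular, which is the definition of a \emph{Coxeter element}. By \cite[Thm.~4.2]{Spr74}, all such elements are conjugate and have eigenvalues $\zeta^{1-d_i}$. In particular $V^c=0$.

\subsection{Flats and their Coxeter numbers}\label{sec:flats}

For $Z\in\CL$, let $Z^0$ be the set of points of $Z$ that lie in no smaller flat. By Steinberg's theorem, each point of $Z^0$ has stabilizer $W_Z$, and $W_Z$ is generated by reflections. Hence every $V^w$ is a flat. Clearly $\codim V^w\le\ell(w)$.

The decomposition $W_Z=W_1\times\dots\times W_s$ corresponds to an orthogonal decomposition
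\[
V=Z\oplus V_1\oplus\dots\oplus V_s
\]
in which the $V_j$ are nontrivial, irreducible and pairwise non-isomorphic $W_Z$-modules. Let $n_j=\dim V_j$, let $\CA_j=\{H\in\CA\mid H^\perp\subseteq V_j\}$, and let $\Delta_j=\prod_{H\in\CA_j}\alpha_H^{e_H}$. The \emph{Coxeter number} of $W_j$ is
\[
h_j=\frac1{n_j}\sum_{H\in\CA_j}e_H .
\]
(It is also the largest degree of $W_j$, but we do not need this.) A flat $X\supseteq Z$ splits as $X=Z\oplus\bigoplus_j(X\cap V_j)$, and the exponent of $h_j$ in \eqref{eq:def} is $n_j-\dim(X\cap V_j)$.

Let $v\in Z^0$ and $m=f(v)$. Germs of holomorphic functions at $m$ are the same as $W_Z$-invariant germs at $v$. So we obtain local coordinates at $m$ from linear coordinates on $Z$, centered at $v$, together with basic invariants $f_{j,a}$ of the groups $W_j$. Write $d_{j,a}=\deg f_{j,a}$.

\begin{lemma}\label{lem:mult}
Near $m$, the function $\Delta$ is a unit times $\prod_j\Delta_j$, and $\Delta_j$ vanishes at $m$ to order at least $n_j$. Hence $\Delta$ vanishes at $m$ to order at least $\codim Z$.
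\end{lemma}

\begin{proof}
The forms $\alpha_H$ with $H\not\supseteq Z$ do not vanish at $v$, which gives the first claim. Up to a scalar, $\Delta_j=\det(\theta_bf_{j,a})_{a,b}$, where $\theta_1,\dots,\theta_{n_j}$ are basic $W_j$-invariant vector fields on $V_j$ \cite[Sec.~6.3]{OT92}. These fields vanish at $0$, because $W_j$ fixes no nonzero vector of $V_j$. So all entries of the matrix vanish at $m$.
\end{proof}

The next identity is due to Chapuy and Douvropoulos \cite{CD22} for $X=V$; a version for restricted arrangements underlies \cite{DJV23}. We reproduce their Laplacian argument.

\begin{lemma}\label{lem:forest}
For every flat $X$,
\[
\sum_{Z\in\CL,\ Z\subseteq X}\frac{h_Z(Z)}{h_Z(X)}\,t^{\dim Z}=(t+h)^{\dim X}.
\]
\end{lemma}

\begin{proof}
Let $\pi_H$ be the orthogonal projection onto $H^\perp$, and let $\Omega_Z=\sum_{H\supseteq Z}e_H\pi_H$. This operator commutes with $W_Z$ and vanishes on $Z$. By Schur's lemma and a trace computation, it is the scalar $h_j$ on $V_j$. For $Z\subseteq X$ it therefore preserves $X$, and
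\begin{equation}\label{eq:lap}
\det(t+\Omega_Z|_X)=t^{\dim Z}\prod_j(t+h_j)^{\dim(X\cap V_j)}.
\end{equation}
The compression of $e_H\pi_H$ to $X$ has the form $b_Hb_H^*$, where $b_H\in X$ has orthogonal complement $X\cap H$ in $X$. For $\CB\subseteq\CA$, the Cauchy--Binet formula gives
\[
\det\Big(t+\sum_{H\in\CB}b_Hb_H^*\Big)=\sum_{S\subseteq\CB}t^{\dim X-|S|}\operatorname{Gram}(b_H)_{H\in S}.
\]
Only the sets $S$ with independent $b_H$ contribute, and for these the flat $Z_S=X\cap\bigcap_{H\in S}H$ has dimension $\dim X-|S|$. Let $G(Z)$ be the sum of the Gram determinants with $Z_S=Z$. Take $\CB=\{H\supseteq Z\}$ and compare the coefficients of $t^{\dim Z}$ with \eqref{eq:lap}: this gives $G(Z)=h_Z(Z)/h_Z(X)$. Taking $\CB=\CA$ gives $\sum_ZG(Z)t^{\dim Z}=(t+h)^{\dim X}$.
\end{proof}

\section{The Lyashko--Looijenga map and factorizations}\label{sec:LL}

\subsection{The monodromy of a line}

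For $m\in M$, the polynomial $x\mapsto\Delta(m+x\eps)$ is monic of degree $n$. Let $\LL(m)$ be its multiset of roots. This defines a polynomial map
\[
\LL:M\to\BC^n/\FS_n\simeq\BC^n,
\]
whose components are homogeneous of degrees $h,2h,\dots,nh$. Up to conventions, it is the map of \cite{Bes15,Rip12}, except that we do not center the configurations. Note that $\LL(m+a\eps)=\LL(m)-a$. Since $\Delta$ is squarefree, $\LL(m)$ consists of $n$ distinct points for all $m$ outside a hypersurface.

Fix distinct points $x_1,\dots,x_k\in\BC$, and let $U=\BC-\{x_1,\dots,x_k\}$, with a large positive real base point. Choose standard generators $\gamma_1,\dots,\gamma_k$ of $\pi_1(U)$. Each $\gamma_i$ follows a tail towards $x_i$, circles it once counterclockwise, and returns. The product $\gamma_1\cdots\gamma_k$, read from left to right, is a large counterclockwise circle.

We say that a multivalued holomorphic function $v:U\to V$ has \emph{monodromy} $(w_1,\dots,w_k)\in W^k$ if continuation along $\gamma_i$ turns its germ $v$ at the base point into $w_iv$. Continuation along the large circle then gives $w_1\cdots w_kv$. The function $v$ becomes single-valued on a finite cover of $U$, which we complete to a compact connected Riemann surface $C\to\BP^1$. If $v$ is bounded near $x_i$, it extends to the points of $C$ above $x_i$. Its limit $v(x_i)$ along the tail of $\gamma_i$ is then fixed by $w_i$.

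Let $m=(y_1,\dots,y_n)$ be such that $\LL(m)$ is supported in $\{x_1,\dots,x_k\}$. Since $f$ is a local isomorphism at $v_0$, there is a holomorphic germ $\sigma$ with $\sigma(0)=v_0$ and
\[
f(\sigma(s))=(s^{d_1}y_1,\dots,s^{d_{n-1}}y_{n-1},1+s^hy_n).
\]
For large positive $x$, set $v_m(x)=x^{1/h}\sigma(x^{-1/h})$. Then
\begin{equation}\label{eq:vm}
f(v_m(x))=m+x\eps,\qquad v_m(x)=x^{1/h}v_0+O(1)\quad(x\to\infty).
\end{equation}
These two conditions characterize $v_m$. It continues along every path in $U$, because the line $m+x\eps$ avoids $\CH$ there. It is bounded near each $x_i$, because $f$ is proper. We write $\fact(m)=(w_1,\dots,w_k)$ for its monodromy. One turn around the large circle multiplies the leading term by $\zeta$, so $w_1\cdots w_k=c$.

\subsection{From factorizations to lines}

The following lemma is the key to avoiding the classification. Its proof is a degree count of Chevalley--Weil type. It uses $cv_0=\zeta v_0$, $f(v_0)=\eps$ and $V^c=0$, but not \eqref{D}.

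\begin{lemma}\label{lem:RH}
Suppose that $w_1\cdots w_k=c$ and $\sum_i\codim V^{w_i}=n$. Then there are a point $m\in M$ and a multivalued holomorphic function $v:U\to V$ with monodromy $(w_1,\dots,w_k)$, bounded near the $x_i$, which satisfies \eqref{eq:vm}.
\end{lemma}

\begin{proof}
Let $\CE$ be the sheaf on $\BP^1$ of holomorphic $V$-valued functions on $C$ that are equivariant for the given monodromy. It is a vector bundle of rank $n$. Indeed, let $z$ be a local coordinate at one of $x_1,\dots,x_k,\infty$, and let $b_1,\dots,b_n$ be an eigenbasis for the local monodromy, with eigenvalues $e^{2i\pi\beta_a}$, where $0\le\beta_a<1$. Then the functions $z^{\beta_a}b_a$ form a local frame.

The $|W|$-th power of the determinant of a meromorphic frame is a rational function, so its divisor has degree $0$. Hence $\deg\CE$ is minus the sum of all the $\beta_a$ over the $k+1$ points.

Let $\CE'$ be the bundle built in the same way from $V^*$. Each nonzero exponent $\beta$ is replaced by $1-\beta$. The monodromy at infinity is $c^{-1}$, so
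\[
\deg\CE+\deg\CE'=-\sum_i\codim V^{w_i}-\codim V^c=-2n .
\]
A global section of $\CE$ or $\CE'$ is a holomorphic function on $C$. It is therefore a constant vector fixed by $c$, hence zero. By Riemann--Roch, both degrees are at most $-n$. Thus $\deg\CE=-n$.

At infinity, with $z=1/x$, we may take $z^{1-1/h}v_0$ as one of the frame elements. Replacing it by $z^{-1/h}v_0$ defines a bundle containing $\CE$, of degree $1-n$. By Riemann--Roch this bundle has a nonzero section $v$, and $v$ is not a section of $\CE$. After rescaling, $v(x)=x^{1/h}v_0+O(1)$.

Each $f_i(v(x))$ is single-valued and bounded near $x_1,\dots,x_k$, so it is entire. At infinity it equals $x^{d_i/h}(f_i(v_0)+o(1))$. This is $o(x)$ for $i<n$ and $x+o(x)$ for $i=n$. By Liouville's theorem, $f(v(x))=m+x\eps$ for some $m\in M$.
\end{proof}

We can now prove Bessis's trivialization theorem (\cite[Sec.~7]{Bes15}; Properties (P1)--(P3) of \cite{Rip12}).

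\begin{theo}\label{thm:triv}
We have $\ell(c)=n$, and $\fact$ is a bijection
\[
\{m\in M\mid \LL(m)\text{ is supported in }\{x_1,\dots,x_k\}\}\longrightarrow\Fact_k(c).
\]
If $\fact(m)=(w_1,\dots,w_k)$, then $m+x_i\eps\in f\big((V^{w_i})^0\big)$, and the multiplicity of $x_i$ in $\LL(m)$ equals $\ell(w_i)=\codim V^{w_i}$.
\end{theo}

\begin{proof}
Let $\mu_i$ be the multiplicity of $x_i$, and let $Z_i$ be the flat with $v_m(x_i)\in Z_i^0$. Then $Z_i\subseteq V^{w_i}$, and Lemma~\ref{lem:mult} gives
\[
\codim V^{w_i}\le\codim Z_i\le\mu_i .
\]
The $\mu_i$ add up to $n$. The left-hand sides add up to at least $n$, since $\bigcap_iV^{w_i}\subseteq V^c=0$. So all these inequalities are equalities, and $Z_i=V^{w_i}$. In particular, the monodromy around a simple root is a reflection.

Move $m$ slightly, so that all roots become simple. The small circle around $x_i$ now encloses $\mu_i$ simple roots, and the conjugacy class of its monodromy has not changed. Thus $\ell(w_i)\le\mu_i=\codim V^{w_i}\le\ell(w_i)$. This proves the last assertion and shows that $\fact(m)\in\Fact_k(c)$. The case $k=1$, $x_1=0$, $m=0$ gives $\ell(c)=n$.

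Suppose that $\fact(m)=\fact(m')$. By \eqref{eq:vm}, $v_m-v_{m'}$ is a bounded holomorphic function on $C$. It is a constant fixed by $c$, so it is zero, and $m=m'$.

Finally, let $(w_1,\dots,w_k)\in\Fact_k(c)$. Then $n\le\sum_i\codim V^{w_i}\le\sum_i\ell(w_i)=n$, so Lemma~\ref{lem:RH} provides $m$ and $v$. Since $v(x_i)\in V^{w_i}$, Lemma~\ref{lem:mult} shows that $x_i$ has multiplicity at least $\codim V^{w_i}$ in $\LL(m)$. This accounts for all $n$ roots. Hence $\LL(m)$ is supported in $\{x_1,\dots,x_k\}$, and $v=v_m$.
\end{proof}

\begin{coro}\label{cor:etale}
The map $\LL$ is finite, and it is \'etale above the configurations of $n$ distinct points. Its degree $n!\,h^n/|W|$ is the number of factorizations of $c$ into $n$ reflections.
\end{coro}

\begin{proof}
The case $k=1$ of the theorem shows that the fiber over $\{0,\dots,0\}$ is the origin. So the weighted homogeneous map $\LL$ is finite, of degree $\prod_i(ih)/\prod_id_i$. Every fiber over a configuration of distinct points is in bijection with the set of factorizations into $n$ reflections. All these fibers therefore have the generic cardinality, which is the degree. So all their points have multiplicity one.
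\end{proof}

\subsection{The standing hypothesis}

The converse below is not used later. It shows that \eqref{D} asks for nothing beyond the setting of the problem.

\begin{propo}\label{prop:converse}
Let $W$ be any irreducible complex reflection group of rank $n$, and let $h=d_n$. If some $\zeta$-regular element $c$ is a product of $n$ reflections, then \eqref{D} holds for suitable basic invariants.
\end{propo}

\begin{proof}
Let $v_0$ be a regular $\zeta$-eigenvector of $c$. The invariants of degree less than $h$ vanish at $v_0$, so we may arrange that $f(v_0)=\eps$. Then $\Delta(\eps)\ne0$, so after scaling $\Delta$ is monic in $f_n$, of some degree $n'$. As before, $V^c=0$.

Apply Lemma~\ref{lem:RH} to the given factorization and to generic $x_1,\dots,x_n$. These $n$ points are roots of $\Delta(m+x\eps)$. The points $m$ for which this polynomial has a multiple root form a set of dimension less than $n$, and each has finitely many roots. By genericity, our $m$ is not one of them. At any further root, $v$ would be holomorphic and would meet some $H\in\CA$, so that root would have multiplicity at least $e_H\ge2$. Hence $n'=n$.
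\end{proof}

\section{Lyashko--Looijenga vector fields}\label{sec:vf}

\subsection{Construction and zeros}

We use a classical lifting principle.

\begin{lemma}\label{lem:lift}
Let $F:\BC^n\to\BC^n$ be a finite polynomial map, \'etale above the complement of a hypersurface $D$. A polynomial vector field $\eta$ tangent to $D$ lifts to a unique polynomial vector field $\xi$. Moreover, $\xi(m)=0$ if and only if $\eta(F(m))=0$.
\end{lemma}

\begin{proof}
The field $\xi=(dF)^{-1}\eta$ is rational, and regular outside $F^{-1}(D)$. At a general point of a component of $F^{-1}(D)$, there are local coordinates in which $F$ is $(s_1,\dots,s_n)=(z_1^a,z_2,\dots,z_n)$ and $D=\{s_1=0\}$. There $\eta$ is a holomorphic combination of $s_1\partial_{s_1},\partial_{s_2},\dots,\partial_{s_n}$, and each of these lifts. So $\xi$ has no polar divisor. If $\eta(F(m))=0$, the trajectory of $m$ stays in a finite fiber, so it is constant. The converse is clear.
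\end{proof}

For $g\in\BC[x]$, consider the symmetric vector field
\[
\eta_g=\sum_{a=1}^ng(u_a)\frac{\partial}{\partial u_a}
\]
as a vector field on $\BC^n/\FS_n$. It is tangent to the hypersurface of configurations with a repeated point, because $u_a-u_b$ divides $g(u_a)-g(u_b)$. By Corollary~\ref{cor:etale}, it lifts through $\LL$ to a polynomial vector field $\xi_g$ on $M$.

If $g(0)=0$, then $\xi_g$ is tangent to $\CH$, since $\Delta=(-1)^n\prod_au_a$. In that case it lifts further, through $f$, to a polynomial vector field $\txi_g$ on $V$. We regard $\txi_g$ as a map $V\to V$.

Up to signs, the fields $\xi_{x^q}$ are the powers of the Euler field familiar from the theory of flat structures \cite{HM99,KMS20}. We need nothing from that theory.

\begin{propo}\label{prop:fields}
The fields $\xi_g$ and $\txi_g$ depend linearly on $g$, and have the following properties.
\begin{enumerate}[(a)]
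\item Translation by $a\eps$ carries $\xi_g$ to $\xi_{g(x+a)}$.
\item $\xi_g(m)=0$ if and only if $g$ vanishes on $\LL(m)$. When $g(0)=0$, the zeros of $\txi_g$ are the preimages under $f$ of the zeros of $\xi_g$.
\item The map $\txi_g$ is $W$-equivariant and sends each flat into itself.
\item For $q\ge1$, the map $\txi_{x^q}$ is homogeneous of degree $(q-1)h+1$ and vanishes only at $0$.
\end{enumerate}
\end{propo}

\begin{proof}
Linearity, (a), equivariance and homogeneity all follow from the uniqueness of lifts; recall that the $u_a$ have degree $h$. An equivariant map preserves the fixed space $X$ of $W_X$, which gives (c).

Applying $\eta_g$ to the power sums shows that it vanishes at a configuration exactly when $\sum_ag(u_a)u_a^b=0$ for all $b\ge0$. By Vandermonde's determinant, this means that $g(u_a)=0$ for all $a$. Now (b) follows from Lemma~\ref{lem:lift}. The end of (d) follows from (b), since $\LL(m)=\{0,\dots,0\}$ only for $m=0$.
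\end{proof}

\subsection{The linear part at a zero}

At a zero $m$ of $\xi_g$, let $J_g(m)$ be the determinant of the linear part of $\xi_g$. Define $\tilde J_g(v)$ in the same way for $\txi_g$.

\begin{lemma}\label{lem:linear}
Suppose that $g(0)=0$, and let $v\in Z^0$ be a zero of $\txi_g$. Put $m=f(v)$, and use the notation of Sec.~\ref{sec:flats}.
\begin{enumerate}[(a)]
\item The linear part $d\txi_g(v)$ preserves $Z$ and acts on $V_j$ as the scalar $g'(0)/h_j$.
\item The linear part of $\xi_g$ at $m$ preserves the span of the $df_{j,a}$ in $T_m^*M$, and has eigenvalues $g'(0)\,d_{j,a}/h_j$ there.
\item $J_g(m)=|W_Z|\,\tilde J_g(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The linear part commutes with $W_Z$. So it preserves $Z$ and acts on $V_j$ as a scalar $\kappa_j$. For $H\in\CA_j$, the quotient $\txi_g(\alpha_H)/\alpha_H$ is a polynomial, and differentiating at $v$ shows that its value there is $\kappa_j$. Hence $\txi_g(\Delta_j)/\Delta_j$ takes the value $n_jh_j\kappa_j$ at $v$.

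We compute this value again on $M$. By Lemma~\ref{lem:mult}, the function $x\mapsto\Delta_j(m+x\eps)$ vanishes at $0$ to order at least $n_j$. By Theorem~\ref{thm:triv}, these orders add up to $\codim Z=\sum_jn_j$. So each order is exactly $n_j$. The Weierstrass preparation theorem then gives, for $m'$ near $m$,
\[
\Delta_j(m')=\omega(m')\prod_{a\in I_j}u_a(m').
\]
Here $\omega$ is a unit, and the $u_a(m')$ with $a\in I_j$ are $n_j$ points of $\LL(m')$ that tend to $0$ as $m'\to m$. Where the points of $\LL(m')$ are distinct and nonzero, we get
\[
\frac{\xi_g(\Delta_j)}{\Delta_j}=\frac{\xi_g(\omega)}{\omega}+\sum_{a\in I_j}\frac{g(u_a)}{u_a}.
\]
As $m'\to m$, the right-hand side tends to $n_jg'(0)$. Thus $\kappa_j=g'(0)/h_j$.

(b) By (a), the $W_Z$-invariant function $\txi_g(f_{j,a})-\kappa_jd_{j,a}f_{j,a}$ vanishes at $v$ to order greater than $d_{j,a}$. It also vanishes on $Z$. So in the local coordinates at $m$, its linear part involves only coordinates $f_{j',a'}$ of degree greater than $d_{j,a}$. The action on the span of the $df_{j,a}$ is therefore triangular, with the stated diagonal.

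(c) The action on the quotient of $T_m^*M$ by this span is dual to that of $d\txi_g(v)$ on $Z$. Now compare (a) and (b), using $\prod_{j,a}d_{j,a}=|W_Z|$.
\end{proof}

\begin{propo}\label{prop:jac}
Suppose that $g$ vanishes at $x_1,\dots,x_k$ and that $\fact(m)=(w_1,\dots,w_k)$. Put $Z_i=V^{w_i}$. Then
\[
J_g(m)=\prod_{i=1}^kg'(x_i)^{\ell(w_i)}\,\frac{|W_{Z_i}|}{h_{Z_i}(Z_i)} .
\]
\end{propo}

\begin{proof}
Fix $m$, and let $g$ range over the polynomials that vanish at the $x_i$ and have degree at most $K$, for some $K\ge2k$. Both sides are polynomial in $g$, and the values $g'(x_i)$ can be prescribed freely. We may therefore assume that these values are nonzero, with distinct arguments.

Apply Lemma~\ref{lem:linear}(b) to the polynomial $g(x+x_i)$ at the point $m+x_i\eps\in f(Z_i^0)$, and translate back. This gives an invariant subspace of $T_m^*M$ of dimension $\ell(w_i)$. The eigenvalues on it are positive multiples of $g'(x_i)$, and their product is the $i$-th factor of the formula. Different $i$ give disjoint sets of eigenvalues, and the dimensions add up to $n$. So $T_m^*M$ is the direct sum of these subspaces.
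\end{proof}

\section{Combinatorics of block factorizations}\label{sec:count}

In this section, $k=p+1\ge2$, $x_1=0$, and
\[
g=(x-x_1)\cdots(x-x_k).
\]
By Theorem~\ref{thm:triv} and Proposition~\ref{prop:fields}, $\fact$ is a bijection from the zeros of $\xi_g$ onto $\Fact_k(c)$. By Proposition~\ref{prop:jac} and Lemma~\ref{lem:linear}(c), all zeros of $\txi_g$ are simple. The leading form of $\txi_g$ is $\txi_{x^k}$, which has degree $ph+1$ and vanishes only at $0$.

\subsection{Multichains}

Armstrong, Reiner and Rhoades \cite{ARR15,Rho14} proposed to explain Catalan enumeration through the fixed points of an equivariant map of degree $ph+1$. The count below follows their scheme. The link with $\NC(W)$ is supplied by the field $\txi_g$.

\begin{theo}\label{thm:chains}
We have
\[
|\Fact_{p+1}(c)|=\prod_{i=1}^n\frac{ph+d_i}{d_i}.
\]
For $X\in\CL$, the number of elements of $\Fact_{p+1}(c)$ with $V^{w_1}\in W\cdot X$ is $\chi(\CA^X,ph+1)/[N_W(X):W_X]$.
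\end{theo}

\begin{proof}
The restriction of $\txi_g$ to a flat $X$ is a polynomial map $X\to X$. Its zeros are simple, and it has none at infinity. By B\'ezout's theorem it has exactly $(ph+1)^{\dim X}$ zeros.

The set $\Fact_{p+1}(c)$ indexes the $W$-orbits of zeros of $\txi_g$. By Burnside's lemma their number is $|W|^{-1}\sum_w(ph+1)^{\dim V^w}$, and \eqref{eq:solomon} gives the first formula.

By M\"obius inversion in $\CL$, there are $\chi(\CA^X,ph+1)$ zeros in $X^0$. Since $x_1=0$, an orbit of zeros meets $X^0$ exactly when $V^{w_1}\in W\cdot X$. In that case it meets $X^0$ in a free orbit of $N_W(X)/W_X$.
\end{proof}

\subsection{Factorizations of arbitrary type}

For $P\in\BC[V]$, define the global residue
\[
\Res(P)=\sum_{\txi_g(v)=0}\frac{P(v)}{\tilde J_g(v)} .
\]
We recall the Euler--Jacobi theorem \cite[Ch.~5, \S2]{GH78}. Suppose that $n$ polynomials of degree $\delta$ in $n$ variables have only simple common zeros, and none at infinity. Then the sum over these zeros of $P$ divided by the Jacobian vanishes whenever $\deg P<n(\delta-1)$. In our case,
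\begin{equation}\label{eq:EJ}
\Res(P)=0\qquad\text{if }\deg P<nph .
\end{equation}
A point of $f(Z^0)$ has $|W|/|W_Z|$ preimages in $V$. So Lemma~\ref{lem:linear}(c) gives, for $P\in\BC[M]$,
\begin{equation}\label{eq:resM}
\Res(P)=|W|\sum_{\xi_g(m)=0}\frac{P(m)}{J_g(m)} .
\end{equation}

The next lemma attaches to each flat a polynomial that plays the role of its cohomology class. The models are Bott's residue formula \cite{Bot67} and its algebraic form \cite{CL77}. The expression in \eqref{eq:def} was suggested by the restriction method for multisingularities \cite{Kaz03}.

Let $\mathcal G$ be the set of monic polynomials of degree $k$ that vanish at $0$.

\begin{lemma}\label{lem:class}
Let $X$ be a flat and $\Lambda$ a type, both of codimension $r$. For each $b\in\mathcal G$ there are polynomials $P_{X,b}\in\BC[V]$ and $P_{\Lambda,b}\in\BC[M]$ with the following properties.
\begin{enumerate}[(a)]
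\item They have degree at most $rph$, and their components of degree $rph$ do not depend on~$b$.
\item At every zero $v\in Z^0$ of $\txi_b$,
\[
P_{X,b}(v)=\begin{cases}b'(0)^r/h_Z(X)&\text{if }Z\subseteq X,\\0&\text{otherwise,}\end{cases}
\qquad\quad
P_{\Lambda,b}(f(v))=b'(0)^r\phi_\Lambda(Z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be a column of independent linear equations of $X$. For $1\le q\le k$, the map $\txi_{x^q}$ sends $X$ into itself. So we can fix an $r\times r$ matrix $A_q$ of homogeneous polynomials of degree $(q-1)h$ such that $\lambda\circ\txi_{x^q}=A_q\lambda$. For $b=\sum_qb_qx^q$, put
\[
A=\sum_qb_qA_q,\qquad P_{X,b}=\det A .
\]
Then $\lambda\circ\txi_b=A\lambda$. The component of degree $rph$ of $P_{X,b}$ is $\det A_k$, which proves (a) for $X$.

Let $v\in Z^0$ be a zero of $\txi_b$. If $v\notin X$, then $A(v)$ kills the nonzero vector $\lambda(v)$, so $P_{X,b}(v)=0$. If $v\in X$, that is, if $Z\subseteq X$, differentiation gives $\lambda\circ d\txi_b(v)=A(v)\lambda$. Then $P_{X,b}(v)$ is the determinant of $d\txi_b(v)$ on $V/X=\bigoplus_jV_j/(X\cap V_j)$. By Lemma~\ref{lem:linear}(a), this is $b'(0)^r/h_Z(X)$.

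Finally, let $P_{\Lambda,b}$ be the average over $W$ of $\sum_{X\in\Lambda}|W_X|P_{X,b}$. Averaging preserves (a). It also preserves the values at the zeros, because $\phi_\Lambda$ is constant on $W$-orbits of flats.
\end{proof}

\begin{theo}\label{thm:main}
Let $\Lambda_1,\dots,\Lambda_k$ be types of codimensions $r_1,\dots,r_k$, with $r_1+\dots+r_k=n$. Then
\[
N(\Lambda_1,\dots,\Lambda_k)=\frac1{|W|}\sum_{Z\in\CL}(-h)^{\dim Z}\,h_Z(Z)\prod_{i=1}^k\phi_{\Lambda_i}(Z).
\]
\end{theo}

\begin{proof}
Appending the type $\{V\}$, for which $\phi=1$, changes neither side. So the assumption $k\ge2$ is harmless. Put $g_i(x)=g(x+x_i)\in\mathcal G$, and define two elements of $\BC[M]$:
\[
P(m)=\prod_{i=1}^kP_{\Lambda_i,g}(m),\qquad
Q(m)=\prod_{i=1}^kP_{\Lambda_i,g_i}(m+x_i\eps).
\]
Both have degree at most $nph$. A translation does not change the top component of a polynomial. By Lemma~\ref{lem:class}(a), $P-Q$ therefore has degree less than $nph$, and \eqref{eq:EJ} gives
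\[
\Res(P)=\Res(Q).
\]

\emph{The residue of $Q$.} Let $m$ be a zero of $\xi_g$, with $\fact(m)=(w_1,\dots,w_k)$ and $Z_i=V^{w_i}$. The point $m+x_i\eps$ is a zero of $\xi_{g_i}$ and lies in $f(Z_i^0)$. So
\[
Q(m)=\prod_ig'(x_i)^{r_i}\phi_{\Lambda_i}(Z_i).
\]
This vanishes unless each $Z_i$ is contained in a member of $\Lambda_i$. The codimensions of the $Z_i$ add up to $n$, as do the $r_i$, so this condition means that $Z_i\in\Lambda_i$ for all $i$. In that case $\phi_{\Lambda_i}(Z_i)=|W_{Z_i}|/h_{Z_i}(Z_i)$, and $Q(m)=J_g(m)$ by Proposition~\ref{prop:jac}. From \eqref{eq:resM} we conclude that
\[
\Res(Q)=|W|\,N(\Lambda_1,\dots,\Lambda_k).
\]

\emph{The residue of $P$.} For $Z\in\CL$, let $\nu(Z)$ be the sum of $g'(0)^n/\tilde J_g(v)$ over the zeros $v$ of $\txi_g$ in $Z^0$. By Lemma~\ref{lem:class}(b),
\[
\Res(P)=\sum_{Z\in\CL}\nu(Z)\prod_i\phi_{\Lambda_i}(Z).
\]
It remains to find $\nu$. Lemma~\ref{lem:linear}(a) at the origin gives $\nu(\{0\})=h^n$. For a flat $X\ne\{0\}$, the polynomial $P_{X,g}$ has degree less than $nph$. So its residue vanishes, which says that
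\[
\sum_{Z\subseteq X}\frac{\nu(Z)}{h_Z(X)}=0 .
\]
These equations determine $\nu$ by induction on the dimension. By Lemma~\ref{lem:forest} at $t=-h$, the function $Z\mapsto(-h)^{\dim Z}h_Z(Z)$ satisfies them, and it takes the value $h^n$ at $\{0\}$. Hence it equals $\nu$.
\end{proof}

\begin{remark}
A type may consist of all the flats of a given codimension. So the theorem also counts factorizations in which only the lengths of some factors are prescribed. In particular it gives all rank-selected chain numbers of $\NC(W)$, and the decomposition numbers of lower rank considered in \cite{KM10}.
\end{remark}

\subsection{Primitive and submaximal factorizations}\label{sec:prim}

A factor of type $\CA$ is a reflection, and the definition of $h_j$ gives $\phi_{\CA}(Z)=\codim Z$. Let $\Lambda$ be the orbit of a flat $X$ of dimension $d$, and repeat $\CA$ exactly $d$ times. Theorem~\ref{thm:main} and Lemma~\ref{lem:forest} give
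\[
N(\Lambda,\CA,\dots,\CA)=\frac{|\Lambda|\,|W_X|}{|W|}\,h^d\sum_{a=0}^d(-1)^a\binom da(n-a)^d=\frac{d!\,h^d}{[N_W(X):W_X]} .
\]
This is the main theorem of \cite{Dou18}.

Now take $d=n-2$, and let the long factor occupy any of the $n-1$ positions. We obtain
\[
\frac{(n-1)!\,h^{n-1}}{|W|}\cdot\frac{|\Lambda|\,|W_X|}{h}
\]
submaximal factorizations of type $\Lambda$. This is the formula of \cite{Rip12}, with the degree of the polynomial $D_\Lambda$ appearing there made explicit as $|\Lambda|\,|W_X|/h$.

\section{Numerical data}\label{sec:data}

The first case beyond \cite{Rip12,Dou18} is that of two factors of length $2$ in rank $4$. We work it out for $H_4$ and for the non-real group $G_{29}$. The numbers of flats can be found in \cite[App.~C]{OT92}.

In Table~\ref{tab}, flats are grouped by the type of $W_Z$. The column $\#$ gives the number of flats in each row. The \emph{weight} of a row is the sum of $(-h)^{\dim Z}h_Z(Z)/|W|$ over its flats. Flats of codimension less than $2$ do not contribute.

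\begin{table}[!h]
\centering\small
\renewcommand{\arraystretch}{1.2}
$\begin{array}{c|c|c|ccc}
W_Z&\#&\text{weight}&\phi_{A_1^2}&\phi_{A_2}&\phi_{I_2(5)}\\ \hline
H_4&1&225/4&2&4/3&4/5\\
H_3&60&-125&3/5&3/5&3/5\\
A_3&300&-40&3/4&3/2&0\\
A_1A_2&600&-45/2&2&2/3&0\\
A_1I_2(5)&360&-75/2&2&0&2/5\\
A_1^2&450&225/2&1&0&0\\
A_2&200&225/2&0&2/3&0\\
I_2(5)&72&225/2&0&0&2/5
\end{array}$

\bigskip

$\begin{array}{c|c|c|ccc}
W_Z&\#&\text{weight}&\phi_{A_1^2}&\phi_{A_2}&\phi_{B_2}\\ \hline
G_{29}&1&125/6&6/5&12/5&3/5\\
G(4,4,3)&20&-80/3&0&3/2&3/8\\
B_3&40&-45/2&2/3&2/3&2/3\\
A_3&160&-80/3&3/4&3/2&0\\
A_1A_2&160&-15/2&2&2/3&0\\
A_1^2&120&25&1&0&0\\
A_2&160&75&0&2/3&0\\
B_2&30&25&0&0&1/2
\end{array}$

\medskip
\caption{The terms of Theorem~\ref{thm:main} for $H_4$ (top) and $G_{29}$ (bottom).}\label{tab}
\end{table}

The number $N(\Lambda,\Lambda')$ is the weighted scalar product of the columns $\phi_\Lambda$ and $\phi_{\Lambda'}$. In $H_4$, for example,
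\[
N(A_2,I_2(5))=\frac{225}4\cdot\frac43\cdot\frac45-125\cdot\frac35\cdot\frac35=15 .
\]
With the types ordered as in the table, the full matrices are
\[
H_4:\ \begin{pmatrix}30&30&15\\30&5&15\\15&15&3\end{pmatrix},
\qquad\qquad
G_{29}:\ \begin{pmatrix}0&10&5\\10&20&5\\5&5&0\end{pmatrix}.
\]
Their entries add up to $158$ and $60$, the numbers of elements of length $2$ in $\NC(H_4)$ and $\NC(G_{29})$.

\end{document}
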